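\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\GN}{\mathrm{GN}}
\newcommand{\CGNFO}{\mathrm{CGNFO}}
\newcommand{\GNFO}{\mathrm{GNFO}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cS}{\mathcal{S}}

\title{The Decidable Guarded Fragments with Craig Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the clique-guarded negation fragment is the largest decidable fragment of first-order logic that is closed under the connectives of the guarded-negation fragment and under guarded interpretations, and that satisfies the Tarski--Vaught test. We also determine which decidable fragments of this kind have Craig interpolation. They form a single descending chain, from clique-guarded negation to guarded negation. Each of the others has a least extension with interpolation, and this extension lies on the chain. Under weaker closure assumptions, interpolation and the finite model property characterize the same chain at the level of sentences.
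\end{abstract}

\section{Introduction}

Much of the work on decidable fragments of first-order logic (FO) in the last three decades has consisted in relaxing one idea, that of a guard. The \emph{guarded fragment} (GFO) requires each quantifier to be relativized by an atom \cite{ANB,Gr99}. The \emph{clique-guarded fragment} asks only that the variables involved be pairwise covered by atoms \cite{Gr99c}. The \emph{guarded-negation fragment} (GNFO) moves the guards from quantifiers to negations, and the \emph{clique-guarded negation fragment} (CGNFO) combines the two relaxations \cite{BCS}. All of these logics are decidable and have the finite model property (FMP).

One would also like a logic to have the \emph{Craig Interpolation Property} (CIP), by which every valid entailment factors through a formula in the vocabulary shared by its two sides. GFO lacks CIP \cite{HM}, whereas GNFO has it \cite{BBC}. Ten Cate and Comer \cite{CC} set out to locate CIP among the decidable fragments. They proved that GNFO is the smallest extension of GFO with CIP, while for the two-variable and forward fragments the smallest such extension is FO itself.

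For guarded logics, this is a lower bound, and it leaves open what lies above GNFO. Can guards be relaxed still further without losing decidability? Which other decidable fragments have CIP? Can interpolation always be repaired within a decidable fragment? We answer these three questions. Let $\GN_k$ be the variant of GNFO in which a formula may be negated as soon as \emph{every $k$ of its free variables} are covered by an atom, so that
\[
\CGNFO=\GN_2\supsetneq\GN_3\supsetneq\GN_4\supsetneq\cdots\supsetneq\GN_\infty=\GNFO .
\]
Informally, our results are the following.
\begin{enumerate}
\item Every $\GN_k$ has CIP (Theorem~\ref{thm:cip}).
\item The largest decidable extension of GNFO is CGNFO (Theorem~\ref{thm:max}).
\item The decidable extensions of GNFO with CIP are exactly the $\GN_k$. Every decidable extension of GNFO has a least extension with CIP, and it is one of these (Theorem~\ref{thm:repair}).
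\item The extensions of GFO with CIP and FMP are, at the level of sentences, exactly the $\GN_k$ (Theorem~\ref{thm:weak}).
\end{enumerate}

Results (2)--(4) concern fragments of FO, and they rest on closure assumptions that go beyond those of \cite{CC}. All three assume closure under interpretations defined by guarded formulas. In (2) and (3) we also assume closure under the connectives of GNFO, together with the Tarski--Vaught test. The test is a semantic form of closure under subformulas, and it holds for every logic obtained by changing the rule that says when a negation may be used. In (4), closure under unguarded quantification is dropped and the test is weakened to the Tarski union property. We assume no syntax and no invariance under bisimulations. In particular, cliques appear in the conclusions but in none of the hypotheses.

\subsubsection*{Related Work.}
The closest work is \cite{CC}, from which we take the method of forcing a formula into a logic by making it the only interpolant of an entailment. CGNFO was introduced and shown decidable in \cite{BCS}. To our knowledge, result (1) was known only for $k=\infty$. Our proof of it follows the amalgamation strategy used for unary and guarded negation in \cite{CS,BBC}. A different response to the failure of CIP is to decide whether an individual entailment has an interpolant \cite{JW}.

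Results (2) and (4) are in the tradition of Lindstr\"om \cite{Li69}. The existing Lindstr\"om theorems for guarded logics \cite{BCV,OP} characterize a logic as maximal among those that are invariant under a given notion of bisimulation, as does a recent theorem for $k$-quantifier logics \cite{HO}. Here the invariance has to be derived. The use of alternating chains and the Tarski union property is due to Lindstr\"om \cite{Li73}, and was brought to GFO by Otto and Piro \cite{OP}. Result (3) is an analogue of Maksimova's list of the superintuitionistic logics with CIP \cite{Ma}. It also gives one precise form to van Benthem's observation that CIP is rare among fragments of FO \cite{vB}.

\subsubsection*{Outline.}
Section~\ref{sec:prelim} defines the fragments $\GN_k$, and Section~\ref{sec:cip} proves that they have CIP. Section~\ref{sec:max} proves the maximality of CGNFO, and Section~\ref{sec:repair} gives the classification. Section~\ref{sec:weak} treats the weaker closure assumptions. Section~\ref{sec:discussion} discusses the hypotheses and some open questions.

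\section{Preliminaries}\label{sec:prelim}

Signatures are relational, have no nullary symbols, and are finite unless stated otherwise. A \emph{fact} of a structure is a relational atom that is true in it. Adjacency, distance and connectedness refer to the Gaifman graph. We often identify a tuple with the set of its entries. CQ and UCQ stand for conjunctive query and union of conjunctive queries.

\subsubsection*{Fragments.}
A \emph{fragment} is a set $L$ of FO-formulas that is closed under logical equivalence, injective renaming of relation symbols, and substitution of variables for free variables. It has CIP if, whenever $\varphi,\psi\in L$ and $\varphi\models\psi$, there is $\vartheta\in L$ with $\varphi\models\vartheta\models\psi$ whose relation symbols and free variables are common to $\varphi$ and $\psi$. It has FMP if each of its satisfiable sentences has a finite model.

A map between structures is an \emph{$L$-map} if it preserves all $L$-formulas. A partial map is \emph{$L$-elementary} if it preserves and reflects them. We write $M\preceq_L N$, and call $N$ an \emph{$L$-extension} of $M$, if $M\subseteq N$ and the inclusion is $L$-elementary. $L$ has the \emph{Tarski union property} if $M_0\preceq_L M_1\preceq_L\cdots$ implies $M_0\preceq_L\bigcup_{i<\omega}M_i$.

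\subsubsection*{Guards.}
A subset of a structure $M$ is \emph{guarded} if it has at most one element or is contained in a fact. Let $2\le k\le\infty$ and $D\subseteq M$. A finite set $t\subseteq M$ is \emph{$k$-guarded over $D$} if each subset of $t$ with at most $k$ elements is guarded or contained in $D$. For $D=\emptyset$ we say \emph{$k$-guarded}. Thus the $2$-guarded sets are the finite cliques, and the $\infty$-guarded sets are the guarded sets. For each signature $\tau$, a positive existential formula $\gd^k_\tau(\bar x)$ says that $\bar x$ is $k$-guarded in the $\tau$-reduct. The fragment $\GN_k$ is generated by the grammar
\[
\varphi:=\top\mid\bot\mid R(\bar x)\mid x=y\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\exists x\,\varphi\mid \gd^k_\tau(\bar x)\land\lnot\varphi ,
\]
where, in the last clause, $\bar x$ includes the free variables of $\varphi$. We have $\GN_\infty=\GNFO$ and $\GN_2=\CGNFO$. A formula in $\GN_k$ can be written in this grammar without extra symbols or free variables: read the extra symbols as empty relations, and quantify the extra variables.

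Let $\varphi$ be given by the grammar, and let $G$ be a fresh symbol whose arity $m$ bounds the lengths of the tuples in its guards. Let $\varphi_G$ result from adding the conjunct $G(\bar x)$ to each guard $\gd^k_\tau(\bar x)$ with $\bar x$ nonempty, repeating a variable as needed. Then $\varphi_G\in\GNFO$, and
\begin{equation}\label{eq:G}
\varphi_G\leftrightarrow\varphi\ \text{ holds whenever $G$ contains all $m$-tuples that are $k$-guarded,}
\end{equation}
where guardedness refers to the signature of $\varphi$. We use two known results.

\begin{fact}[{\cite{BCS}, with the normal form of \cite[Lemma~3.1]{Gr99}}]\label{fact:nf}
Every GNFO-sentence is equivalent to $\exists\bar T(\eta\land\lnot q)$, where $\bar T$ lists new relation symbols, $q$ is a Boolean UCQ, and $\eta$ is a conjunction of GFO-sentences $\forall\bar x(\alpha\to\xi)$ and $\forall\bar x(\alpha\to\exists\bar y(\alpha'\land\xi))$ with atomic guards $\alpha,\alpha'$ and quantifier-free $\xi$.
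\end{fact}

\begin{fact}[\cite{BGO}]\label{fact:bgo}
If the conjunction of a clique-guarded sentence and a negated Boolean UCQ has a model, then it has a finite model.
\end{fact}

A clique-guarded sentence can say that $G$ contains every $m$-tuple that forms a clique. Hence \eqref{eq:G} and the two facts show that CGNFO has FMP.

\section{Interpolation for $k$-Guarded Negation}\label{sec:cip}

This section proves the positive half of the classification.

\begin{thm}\label{thm:cip}
$\GN_k$ has CIP for every $2\le k\le\infty$.
\end{thm}

A \emph{section} of a homomorphism $\pi\colon N\to M$ is a homomorphism $g\colon M\to N$ with $\pi g=\mathrm{id}$. We call $\pi$ a \emph{$k$-cover} if every $k$-guarded subset of $N$ lies in the image of a section.

\begin{lem}\label{lem:cover}
Every $k$-cover is a $\GN_k$-map, and its sections are $\GN_k$-elementary.
\end{lem}
\begin{proof}
We show by simultaneous induction that $\pi$ and all its sections preserve each formula. Sections then reflect formulas as well, since $\pi g=\mathrm{id}$. Only negation needs an argument. Let $\bar a$ be $k$-guarded in $N$ with $N\models\lnot\varphi(\bar a)$, and choose a section $g$ with $g\pi\bar a=\bar a$. Since $g$ preserves $\varphi$, we have $M\models\lnot\varphi(\pi\bar a)$. If $M\models\lnot\varphi(\bar b)$ and $g$ is any section, then $N\models\lnot\varphi(g\bar b)$, since $\pi$ preserves $\varphi$. The guards themselves are preserved by all homomorphisms.
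\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cip}]
Let $\varphi\models\psi$, with signatures $\tau_1,\tau_2$ and common free variables $\bar x$, and put $\sigma=\tau_1\cap\tau_2$. Suppose that there is no interpolant. Since $\GN_k$ is closed under $\land$ and $\lor$, two applications of compactness give a $\tau_1$-structure $M_1$ and a $\tau_2$-structure $M_2$, with assignments satisfying $\varphi$ and $\lnot\psi$ respectively, whose values $\bar a_1,\bar a_2$ for $\bar x$ are such that $\bar a_1\mapsto\bar a_2$ preserves all $\GN_k$-formulas over $\sigma$. We may take $(M_1,M_2)$ to be a countable recursively saturated pair.

By a \emph{$\sigma$-map} we mean a $\GN_k$-map between the $\sigma$-reducts. Consider a finite partial map, in either direction between $M_1$ and $M_2$, that preserves the $\GN_k$-formulas over $\sigma$. By recursive saturation and closure under $\land$ and $\exists$, it extends, one element at a time, to a $\sigma$-map. If its domain is $k$-guarded in $\sigma$, then it also reflects these formulas, so it is injective and its inverse extends to a $\sigma$-map too.

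We build a tree of copies of $M_1$ and $M_2$, together with maps $p_1,p_2$ from their union to $M_1,M_2$. On a copy of $M_i$, the map $p_i$ will be the given isomorphism and $p_{3-i}$ will be a $\sigma$-map. The root is $M_1$, with $p_2(\bar a_1)=\bar a_2$. For each copy of $M_i$ and each subset $t$ that is $k$-guarded in its $\sigma$-reduct, attach a fresh copy of $M_{3-i}$ by identifying $t$ with $p_{3-i}(t)$. By the previous paragraph, $p_i$ extends from $t$ to a $\sigma$-map on the new copy, and $t$ is $k$-guarded in the $\sigma$-reduct of that copy as well. Let $N$ be the $(\tau_1\cup\tau_2)$-structure whose facts are the facts of the copies. Then $p_i$ is a homomorphism from the $\tau_i$-reduct of $N$ to $M_i$, and each copy of $M_i$ gives a section.

\medskip\noindent\textbf{Claim:} $p_i$ is a $k$-cover.

\medskip\noindent\emph{Proof of claim:}
Let $t$ be $k$-guarded in the $\tau_i$-reduct of $N$. The copies form a tree decomposition and $t$ is a clique, so $t$ lies in some copy $B$. We may assume that $B$ is a copy of $M_{3-i}$. Let $t'\subseteq t$ with $2\le|t'|\le k$, and take a $\tau_i$-fact containing $t'$. If this fact belongs to $B$, it is a $\sigma$-fact. Otherwise $t'$ lies in one of the sets along which $B$ is attached to a neighboring copy. In both cases $t'$ is guarded in the $\sigma$-reduct of $B$. Hence a copy of $M_i$ was attached along $t$, which proves the claim.

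\medskip
By Lemma~\ref{lem:cover}, $\varphi$ holds in $N$ under the given assignment into the root. Assign to the remaining free variables of $\psi$ some $p_2$-preimages of their values in $M_2$. Then $\psi$ holds in $N$, and therefore in $M_2$, a contradiction.
\end{proof}

\section{The Largest Decidable Extension of GNFO}\label{sec:max}

\subsection{Natural Extensions of GNFO}

A \emph{guarded interpretation} $I$ from $\sigma$-structures to $\tau$-structures has finitely many sorts. Each sort has a dimension $d\ge0$ and a domain formula in $d$ variables. For each $R\in\tau$ and each choice of sorts for its arguments, there is a formula defining $R$ on those sorts. All these formulas are GNFO-formulas over $\sigma$ that are satisfied only by guarded tuples. The domain of $I(M)$ is the disjoint union of the sets defined by the domain formulas. In particular, a sort of dimension $0$ with domain formula $\top$ contributes one new element.

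A fragment $L$ is \emph{closed under $I$} if, for each $\varphi\in L$ over $\tau$ and each choice of sorts for its free variables, there is $\varphi^I\in L$ over $\sigma$ such that
\[
I(M)\models\varphi(\bar a_1,\dots,\bar a_m)\iff M\models\varphi^I(\bar a_1,\dots,\bar a_m)
\]
whenever $I(M)$ is nonempty and the $\bar a_j$ are elements of the chosen sorts.

\begin{defi}
A fragment is \emph{admissible} if it contains GNFO and is closed under conjunction, disjunction, guarded negation $\alpha\land\lnot\varphi$, guarded quantification $\exists\bar y(\alpha\land\varphi)$, and guarded interpretations. Here $\alpha$ is an atom containing the free variables of $\varphi$.
\end{defi}

By \cite[Theorem~4.3]{CC} and its proof, every guarded logic with CIP in the sense of that paper contains GNFO and has the first four of these closure properties. We will often use the following consequence of admissibility. If $\beta(\bar x)$ is a Boolean combination of $L$-formulas, then $G(\bar x)\land\beta$ and $\forall\bar x(G(\bar x)\to\beta)$ belong to $L$.

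\begin{defi}
An admissible fragment $L$ is \emph{regular} if it is closed under existential quantification and satisfies the \emph{Tarski--Vaught test}: if a substructure $A\subseteq M$ contains a witness for every formula $\exists y\,\varphi(\bar a,y)$ true in $M$, where $\varphi\in L$ and $\bar a\subseteq A$, then $A\preceq_L M$.
\end{defi}

By the usual induction, the test holds whenever each formula of $L$ can be written with $\lnot,\land,\lor,\exists$ so that $\psi\in L$ for every subformula $\exists y\,\psi$. This covers every grammar that differs from that of GNFO only in which formulas $\alpha$ of the logic may be used in $\alpha\land\lnot\varphi$.

FO is regular, and so is each $\GN_k$. For closure of $\GN_k$ under interpretations, observe that the tuples underlying a guarded subset of $I(M)$ together form a guarded subset of $M$. The same then holds for $k$-guarded sets, so the translation of a $k$-guarded negation is again $k$-guarded.

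To avoid fixing a syntax, call $L$ \emph{weakly decidable} if, for each sentence $\theta\in L$, it is decidable for which GNFO-sentences $\gamma$ the conjunction $\theta\land\gamma$ is satisfiable. This holds whenever $L$ has a decidable satisfiability problem, an effective translation from GNFO, and effective conjunction. The main theorem of this section reads as follows.

\begin{thm}\label{thm:max}
For a regular fragment $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is weakly decidable;
\item $L$ has FMP;
\item $L\subseteq\CGNFO$.
\end{enumerate}
\end{thm}

We have seen that (3) implies (2). Also (2) implies (1), since one can search in parallel for a finite model and for a refutation. The proof that (1) implies (3) has two parts. We first show that $L$ cannot distinguish a structure from two copies of it glued together. We then use such gluings to pull apart all the configurations that CGNFO cannot see. We carry out the second part for general $k$, since Section~\ref{sec:repair} needs it.

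\begin{lem}\label{lem:limit}
Let $L$ be regular, and let $M$ be the direct limit of a sequence $M_0\to M_1\to\cdots$ of $L$-maps. An $L$-formula holds of a tuple in $M$ if and only if it holds of its representatives in $M_i$ for all large $i$. In particular, $L$ has the Tarski union property.
\end{lem}
\begin{proof}
Along the sequence, the truth value of an $L$-formula at a tuple is eventually constant. Hence $M$ embeds into a nonprincipal ultraproduct of the $M_i$, where each $L$-formula takes its eventual value. If $\exists y\,\varphi(\bar a,y)$ holds in the ultraproduct, it has a witness in some $M_i$, and this witness persists. So the Tarski--Vaught test applies to $M$.
\end{proof}

\subsection{Undecidability of Extensions that Detect Doubling}

For a finite set $C\subsetneq M$, the \emph{double} $M\oplus_C M$ is the union of two copies of $M$ that overlap exactly in $C$. It comes with a projection onto $M$.

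\begin{prop}\label{prop:double}
Let $L$ be regular and weakly decidable. Then the projection $M\oplus_C M\to M$ is an $L$-map, and the inclusions of the two copies are $L$-elementary.
\end{prop}

The idea is that a formula violating this behaves enough like an inequality to define a grid. An \emph{$\exists L$-formula} is an existentially quantified Boolean combination of $L$-formulas. Call $U$ \emph{rich} if it realizes every set of $\exists L$-formulas, in finitely many variables and finitely many parameters from $U$, that is realized in some $L$-extension of $U$. These are the existentially universal structures of \cite{HW}, relative to $L$. We include the standard argument for the two properties we need.

\begin{lem}\label{lem:rich}
Let $L$ be regular. Every structure has a rich $L$-extension. If $U,U'$ are rich and every $\exists L$-formula true of $\bar a$ in $U$ is true of $\bar a'$ in $U'$, then $(U,\bar a)$ and $(U',\bar a')$ are elementarily equivalent.
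\end{lem}
\begin{proof}
Given $M_i$, Zorn's lemma and compactness provide an $L$-extension $M_{i+1}$ realizing a maximal family of such sets with parameters in $M_i$. The union of the $M_i$ is an $L$-extension of each of them by Lemma~\ref{lem:limit}, and it is rich by maximality.

For the second statement, let $\varepsilon$ be an $\exists L$-formula true of $\bar a'$. Consider the set of all Boolean combinations of $L$-formulas true in $U$, with parameters, together with $\varepsilon(\bar a)$. It is finitely satisfiable in $U'$, reading $\bar a$ as $\bar a'$. So $\varepsilon(\bar a)$ holds in an $L$-extension of $U$, and hence in $U$. The hypothesis is therefore symmetric. For $b\in U$, the $\exists L$-type of $\bar ab$, with $\bar a'$ in place of $\bar a$, is finitely satisfiable in $U'$ and hence realized there. Thus the pairs satisfying the hypothesis form a back-and-forth system.
\end{proof}

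\begin{lem}\label{lem:undec}
Let $L$ be regular and $\varphi(\bar x,\bar y)\in L$. Suppose that a $\sigma$-structure $N$ has more than $2^{\aleph_0}$ nonempty tuples $\bar c_i$, pairwise at infinite distance, such that $N\models\varphi(\bar c_i,\bar c_j)$ if and only if $i\ne j$. Then $L$ is not weakly decidable.
\end{lem}
\begin{proof}
All distances are taken in the signature $\sigma$. Note that $\dist(\bar x,\bar y)\le r$ is positive existential. Let $U$ be a rich $L$-extension of $N$. The hypotheses on the $\bar c_i$ still hold in $U$. Infinitely many of these tuples have the same $\exists L$-type $\Sigma$ in $U$, and we discard the others.

By Gaifman's theorem \cite{Ga} and the Feferman--Vaught theorem for disjoint unions, there is $r$ such that, for tuples at distance greater than $r$, the truth of $\varphi(\bar a,\bar b)$ depends only on the complete first-order types of $\bar a$ and of $\bar b$. It follows that
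\[
\Sigma(\bar x)\cup\Sigma(\bar y)\cup\{\dist(\bar x,\bar y)>r,\ \lnot\varphi(\bar x,\bar y)\}
\]
is unsatisfiable. Indeed, a model could be taken to be rich, and by Lemma~\ref{lem:rich} its two tuples would have the same first-order types as two distinct tuples $\bar c_i,\bar c_j$ in $U$. By compactness, there is $\varepsilon=\exists\bar z\,\beta(\bar x,\bar z)$ in $\Sigma$ such that
\begin{equation}\label{eq:near}
\varepsilon(\bar x)\land\varepsilon(\bar y)\land\lnot\varphi(\bar x,\bar y)\models\dist(\bar x,\bar y)\le r .
\end{equation}

Take fresh symbols $P,H,V,G$, and write $\bar x\sim\bar y$ for $P(\bar x)\land P(\bar y)\land\dist(\bar x,\bar y)\le r$. Let $\theta\in L$ say the following.
\begin{itemize}
\item $P$ is nonempty, and $\forall\bar x(P(\bar x)\to\exists\bar z(G(\bar x,\bar z)\land\beta))$.
\item $H,V\subseteq P\times P$, and every tuple in $P$ has an $H$-successor and a $V$-successor.
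\item $\lnot\exists\bar x\bar y(E(\bar x,\bar y)\land\varphi(\bar x,\bar y))$, for each of the four relational compositions
\[
E\ =\ {\sim}\,;{\sim},\qquad H^{-1};{\sim}\,;H,\qquad V^{-1};{\sim}\,;V,\qquad (H;V)^{-1};(V;H).
\]
\end{itemize}
In a model of $\theta$, each of the four relations is contained in $\sim$, by \eqref{eq:near}. So $\sim$ is an equivalence relation on $P$, and $H$ and $V$ induce commuting total functions on $P/{\sim}$.

For a finite set $T$ of Wang tiles, a GNFO-sentence $\gamma_T$ can say that every tuple in $P$ carries exactly one tile, that $\sim$-related tuples do not carry different tiles, and that tiles match along $H$ and $V$. A model of $\theta\land\gamma_T$ yields a tiling of $\mathbb N^2$. Conversely, given a tiling, let $P$ consist of countably many of the $\bar c_i$ in $U$, arrange them as a grid by $H$ and $V$, and let $G$ be total. Then $\sim$ is equality on $P$, and $\theta\land\gamma_T$ holds. Since the tiling problem is undecidable \cite{Be}, the lemma follows.
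\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:double}]
First let $C=\emptyset$. Write $M\times J$ for the disjoint union of copies of $M$ indexed by $J$, and $\bar c^{\,j}$ for the $j$-th copy of a tuple $\bar c$. Let $\mu\colon M\times\omega\to M\times\omega$ send copy $j$ to copy $\max(j-1,0)$.

\medskip\noindent\textbf{Claim:} $\mu$ is an $L$-map.

\medskip\noindent\emph{Proof of claim:}
Suppose not. After adding dummy variables and permuting copies, we find $\psi\in L$, a nonempty tuple $\bar c$ in $M$, and $\bar d=\bar c^{\,2}\cdots\bar c^{\,m}$ with $m\ge2$, such that $\psi(\bar c^{\,0},\bar c^{\,1},\bar d)$ holds in $M\times\omega$ and $\psi(\bar c^{\,0},\bar c^{\,0},\bar d)$ fails. The same is true in the elementary extension $M\times\kappa$, where $\kappa>2^{\aleph_0}$. Expand this structure by the relation $Z=\{\bar d\}$. Lemma~\ref{lem:undec} then applies to the formula $\exists\bar z(Z(\bar z)\land\psi(\bar x,\bar y,\bar z))$ and the tuples $\bar c^{\,j}$ with $j>m$. This contradiction proves the claim.

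\medskip
The direct limit of the iterates of $\mu$ is $M$. By Lemma~\ref{lem:limit}, the projection $M\times\omega\to M$ is an $L$-map, and $M\times1\preceq_L M\times\omega$. The map that fixes copy $0$ and sends copy $j\ge1$ to copy $\max(j-1,1)$ differs from $\mu$ only by automorphisms, so it is an $L$-map too. Its direct limit is $M\times2$, and so $M\times2\preceq_L M\times\omega$. The case $C=\emptyset$ follows.

For general $C$, let $M^-$ have domain $M\setminus C$, with one relation for each way of filling some, but not all, of the arguments of a relation of $M$ with elements of $C$ (possibly filling none). Let $I$ be the guarded interpretation that restores the elements of $C$ as sorts of dimension $0$. Then $I(M^-)=M$ and $I(M^-\times2)=M\oplus_C M$. Since $L$ is closed under $I$, the result follows from the first case.
\end{proof}

\subsection{An Extension Property}

Fix $k$ and a signature $\sigma$. To compare $L$ with $\GN_k$, we use an auxiliary logic in which the free variables of a formula count as guarded.

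\begin{defi}
The \emph{$\sharp$-formulas} form the least set that contains the atomic formulas over $\sigma$ and is closed under Boolean connectives and the formation of \emph{blocks} $\exists\bar y(\varphi_1\land\dots\land\varphi_m)$. In a block, each $\varphi_i$ must entail the following: any set of at most $k$ of its free variables that includes a variable of $\bar y$ has a guarded set of values.
\end{defi}

For example, ``$\bar z$ is guarded'' is a $\sharp$-formula. For $Q\subseteq\bar y$, the \emph{sub-block} given by $Q$ quantifies only $Q$, and keeps only those $\varphi_i$ that have a free variable in $Q$. It is again a block.

\begin{lem}\label{lem:sharp}
If $\varphi(\bar x)$ is a $\sharp$-formula and $\tau\supseteq\sigma$, then $\gd^k_\tau(\bar x)\land\varphi\in\GN_k$. In particular, $G(\bar x)\land\varphi\in\GN_k$ for every symbol $G$, and every $\sharp$-sentence is in $\GN_k$.
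\end{lem}
\begin{proof}
We use induction, in which the atomic and Boolean cases are clear. In a block, let $\bar z_i$ list the free variables of $\varphi_i$. Then $\gd^k_\tau(\bar x)\land\varphi_i$ entails $\gd^k_\tau(\bar z_i)$, so we may replace $\varphi_i$ by $\gd^k_\tau(\bar z_i)\land\varphi_i$.
\end{proof}

\begin{defi}\label{def:ext}
$L$ has the \emph{$k$-extension property} if the following holds for every $\sigma$. Let $M,N$ be countable $\sigma$-structures, let $D\subseteq N$, and let $h\colon N\to M$ be $\sharp$-elementary on every set that is $k$-guarded over $D$. Then there is a countable $A$ with $N\preceq_\sharp A$ such that the restriction of $h$ to $D$ is $L$-elementary as a partial map from $A$ to $M$.
\end{defi}

\begin{lem}\label{lem:chain}
If $L$ has the $k$-extension property and the Tarski union property, then every $L$-formula is equivalent to a $\sharp$-formula.
\end{lem}
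\begin{proof}
All structures in this proof are countable. Let $D\subseteq N$, and let $f\colon D\to M$ be $\sharp$-elementary. Take finitely many $\sharp$-formulas, each true in $N$ of a set that is $k$-guarded over $D$. Add to each the true statements about which subsets of that set are guarded. Quantifying the elements outside $D$ in their conjunction gives a block, which $f$ preserves. So, by compactness, $f$ extends to a map $h$ as in Definition~\ref{def:ext}, with values in an elementary extension of $M$. We conclude:
\begin{equation}\label{eq:ext}
\text{there is $A$ with $N\preceq_\sharp A$ such that $f$ is $L$-elementary from $A$ to $M$.}
\end{equation}

Suppose that $M_0\preceq_\sharp M_1$. Given $M_i\preceq_\sharp M_{i+1}$, apply \eqref{eq:ext} to the identity map from $M_i\subseteq M_{i+1}$ to $M_i$. This gives $M_{i+2}$ with $M_{i+1}\preceq_\sharp M_{i+2}$ and $M_i\preceq_L M_{i+2}$. The union of the chain is an $L$-extension of both $M_0$ and $M_1$. Hence $M_0\preceq_L M_1$.

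It follows that $N\preceq_L A$ in \eqref{eq:ext}, so every $\sharp$-elementary partial map is $L$-elementary. Since $\sharp$-formulas are closed under Boolean connectives, compactness gives the result.
\end{proof}

We will verify the extension property twice, using the following notions. Given $D\subseteq N$, let $\cS$ be the family of sets that are $k$-guarded over $D$. A \emph{gap} is a finite subset of $N$ that has at most $k$ elements and is not in $\cS$. Every gap has at least two elements, and a finite set is in $\cS$ if and only if it contains no gap.

Next, let the domain of a structure $A$ include that of $N$. Suppose that a block $\psi$, with parameters in $N$, is witnessed by an assignment in $A$. Let $Y$ be the set of variables with values outside $N$, and join two of them if they are free in a common conjunct. The connected components of $Y$ are the \emph{pieces} of the assignment. The free variables of the sub-block given by a piece have values in $N$, and these values form the \emph{boundary} of the piece. The definition of a block gives two properties.
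\begin{enumerate}
\item[(P1)] The values of a piece form a connected subset of $A\setminus N$, and each element of its boundary is adjacent to one of them.
\item[(P2)] If the sub-blocks given by the pieces, and the conjuncts with no free variable in $Y$, all hold in $N$, then $\psi$ holds in $N$.
\end{enumerate}

\subsection{Splitting a Set of Elements}

Let $n\ge2$, and let $H$ be an $n$-ary symbol. An $\{H\}$-structure $X$ is \emph{$n$-partite} if each element occurs in $H$, and always in the same position. Let $\Delta_n$ be the $n$-partite structure with a single tuple, and let $\Th_L(\Delta_n)$ be the set of $L$-sentences true in it. If $L$ is admissible, all models of this theory are $n$-partite. We call an $n$-partite structure \emph{hollow} if it violates the sentence
\[
\rho_n:=\forall x_1\dots x_n\Big(\bigwedge_{i\le n}\exists z\,H(x_1,\dots,x_{i-1},z,x_{i+1},\dots,x_n)\to H(x_1,\dots,x_n)\Big).
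\]

\begin{defi}
The \emph{index} $k(L)$ of an admissible fragment is the least $k\ge2$ such that $\Th_L(\Delta_{k+1})$ has no hollow model, or $\infty$ if there is no such $k$.
\end{defi}

Let $W$ be a structure, $C\subseteq W$ a finite set, $s=\{a_1,\dots,a_n\}$ an $n$-element set disjoint from $C$, and $X$ an $n$-partite structure. Define $W[X]$ as the union of copies $W_e$ of $W$, one for each $e\in H^X$. All copies share $C$, and the element $a_i$ of $W_e$ is identified with the \emph{vertex} $e_i\in X$. Every other element belongs to just one copy, and is called \emph{private}. Let $\pi\colon W[X]\to W$ be the projection. Thus $W[\Delta_n]=W$. If $n=2$ and $X$ consists of two disjoint pairs, then $X$ is hollow and $W[X]=W\oplus_C W$.

\begin{lem}\label{lem:glue}
Let $k\ge n$, and let $L$ be admissible.
\begin{enumerate}
\item Let $V\subseteq W[X]$ consist of $C$ and at most one vertex in each position. Every set that is $k$-guarded over $V$ and not contained in $V$ lies in a single copy.
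\item $\pi$ is a $k$-cover, and the inclusions of the copies are $\sharp$-elementary.
\item Let $W$ be finite and $X\models\Th_L(\Delta_n)$. Then the inclusions of the copies are $L$-elementary. For any finite set of $L$-formulas, a single sentence of $\Th_L(\Delta_n)$ suffices for this.
\item If, in the situation of (3), $L$ is closed under $\exists$, then $\pi$ is an $L$-map.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If the set has a private element, all its other elements are adjacent to that one, and so lie in the same copy. Otherwise it consists of vertices and elements of $C$. Two of its vertices are either both in $V$ or adjacent, so they have different positions. Hence it has at most $n\le k$ vertices, not all in $V$. They form a guarded set, and so lie in one copy, which also contains $C$.

(2) The first statement is (1) with $V=C$. It also applies after expanding $W$ by a total relation $G$ of any arity. The second statement then follows from Lemmas~\ref{lem:cover} and~\ref{lem:sharp}.

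(3) We have $W[X]=I(X)$ for a guarded interpretation $I$ with one sort for each element of $W$. Elements of $C$ have dimension $0$. The sort of $a_i$ consists of the vertices in position $i$. The other sorts have dimension $n$ and domain $H$. Each fact of $W$ is defined by saying that a single tuple of $H$ agrees with all its arguments. Hence, for $\varphi\in L$ and $\bar w\subseteq W$, there is $\varphi'(\bar z)\in L$ that holds of $e\in H^X$ exactly when $\varphi$ holds in $W[X]$ of the copy of $\bar w$ in $W_e$. According to whether $W\models\varphi(\bar w)$, the theory $\Th_L(\Delta_n)$ contains $\forall\bar z(H(\bar z)\to\varphi')$ or $\forall\bar z(H(\bar z)\to\lnot\varphi')$.

(4) Let $W[X]\models\varphi(\bar b)$, and expand $W$ by $P_i=\{\pi(b_i)\}$. The $L$-sentence $\exists\bar x(\bigwedge_iP_i(x_i)\land\varphi)$ holds in the expanded $W[X]$, and so in $W$ by (3). Thus $W\models\varphi(\pi\bar b)$.
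\end{proof}

We use this construction in two ways.

\medskip\noindent\emph{Splitting $s$.} Let $s\subseteq V\subseteq W$ with $V$ finite, let $C=V\setminus s$, and let $X$ be hollow. Identify $a_1,\dots,a_n$ with a tuple of vertices that violates $\rho_n$. Then $V$ is also a subset of $W[X]$, and $\pi$ is the identity on it. Every subset of $V$ that does not contain $s$ lies in a single copy, but no copy contains $s$. Every element whose projection lies outside $V$ is private.

\medskip\noindent\emph{Separating $v$.} Let $g\colon V\to W$ be a map on a finite set, let $v\in V$, and put $C=g(V)\setminus\{g(v)\}$. Lift $g$ to $W\oplus_C W$ by sending $v$ to the second copy and all other elements to the first. Then no other element has the same value as $v$, and every subset of $V$ on which $g$ is injective is sent into a single copy.

\subsection{Finding the Largest Decidable Extension}

The following proposition is the core of the proof. We realize $N$ so that as few formulas as possible hold of it, and we then omit all unwanted connections between its elements.

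\begin{prop}\label{prop:ext}
Let $L$ be regular and weakly decidable, and let $2\le k\le k(L)$. If $k>2$, assume also that $L\subseteq\CGNFO$. Then $L$ has the $k$-extension property.
\end{prop}
\begin{proof}
Let $M,N,D,h$ be as in Definition~\ref{def:ext}. Expand $M$ to $M^+$ by a total relation of each arity. We work in this countable signature. Let $K$ be the closure of $L\cup\GN_k$ under $\land,\lor,\exists$. Since $L$ and $\GN_k$ satisfy the Tarski--Vaught test, so does $K$. A map that is both an $L$-map and a $\GN_k$-map is a $K$-map. By Proposition~\ref{prop:double} and Lemmas~\ref{lem:cover} and~\ref{lem:glue}, the projection of a double is therefore a $K$-map, and the inclusions of its copies are $K$-elementary.

\medskip\noindent\textbf{Step 1: a minimal realization.}
Treat the elements of $N$ as parameters. Let $\Gamma$ consist of the $K$-formulas and negated $K$-formulas that have their parameters in a single member of $\cS$ and are true in $M^+$ under $h$. For a model of $\Gamma$, consider the set of $K$-formulas with parameters in $N$ that it satisfies. By compactness, every chain of such sets has a lower bound among them. So we can choose $W\models\Gamma$ for which this set, $p$, is minimal. By minimality, compactness and closure under $\lor$,
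\begin{equation}\label{eq:min}
\begin{gathered}
\text{for each $\psi\in p$, there are a finite conjunction $\beta$ of members of $\Gamma$}\\
\text{and a $K$-formula $\chi\notin p$ such that $\beta\models\chi\lor\psi$.}
\end{gathered}
\end{equation}

Distinct parameters $v,v'$ have distinct values in $W$. Otherwise, apply \eqref{eq:min} to $v=v'$, let $V$ be the set of parameters involved, and separate $v$. Since $\Gamma$ says that the elements of each member of $\cS$ are distinct, each conjunct of $\beta$ is evaluated within a single copy, and remains true. The formula $\chi$ remains false, because the projection is a $K$-map. But now $v\ne v'$, a contradiction. We may therefore regard $N$ as a subset of $W$.

\medskip\noindent\textbf{Step 2: connections across a gap.}
A \emph{tie} is a conjunction of relational atoms, in variables and parameters, with two properties. Its parameters include a gap, and any two of its atoms are joined by a sequence of its atoms in which consecutive ones share a variable.

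\medskip\noindent\textbf{Claim:} Let $\varphi(\bar y)$ be a $K$-formula with parameters that is satisfiable in $W$ and has a tie as a conjunct. Then $\varphi\land y=v$ is satisfiable in $W$ for some variable $y$ of the tie and some $v\in N$.

\medskip\noindent\emph{Proof of claim:}
Suppose not. Let $s$ be a gap among the parameters of the tie, and let $n=|s|$. Take $\beta$ and $\chi$ from \eqref{eq:min} for $\exists\bar y\,\varphi$, and let $V$ be the set of parameters of $\beta,\chi,\varphi$. Then $W$ satisfies
\[
\beta\ \land\ \lnot\chi\ \land\ \text{``the elements of $V$ are distinct''}\ \land\ \bigwedge_{y,v}\lnot\exists\bar y(\varphi\land y=v),
\]
where $y$ ranges over the variables of the tie and $v$ over $V$. We choose a model $W'$ of this formula, in a finite signature, and a hollow $X$. If $n=2$, let $W'$ be a reduct of $W$, and let $X$ consist of two disjoint pairs. If $n>2$, then $K\subseteq\CGNFO$. Guarding $V$ by a fresh atom and using FMP, we can take $W'$ finite. Since $n\le k(L)$, we can take $X\models\Th_L(\Delta_n)$. In both cases the projection $W'[X]\to W'$ is a $K$-map and the inclusions of the copies are $K$-elementary; for $n>2$ this is Lemma~\ref{lem:glue}.

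Split $s$ within $V$. No member of $\cS$ contains $s$, so $\beta$ holds in $W'[X]$, while $\chi$ fails there. Hence some assignment satisfies $\varphi$ in $W'[X]$. Its projection satisfies $\varphi$ in $W'$, and so sends no variable of the tie into $V$. All variables of the tie therefore have private values. Each fact of $W'[X]$ lies in a copy, and the atoms of the tie are connected through its variables, so they all lie in the same copy. This copy contains $s$, which is impossible. The claim is proved.

\medskip\noindent\textbf{Step 3: omitting ties.}
Fix countably many variables, and enumerate the $K$-formulas $\psi_0,\psi_1,\dots$ in these variables with parameters in $N$. We build a growing finite conjunction that remains satisfiable in $W$. At stage $i$, add $\psi_i$ if satisfiability allows it. If $\psi_i$ is added and has the form $\exists z\,\psi'(z)$, also add $\psi'(y)$ for an unused variable $y$. If $\psi_i$ is added and is a tie, also add an equality $y=v$ given by the claim.

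Realize all the added formulas in an elementary extension $W^*$ of $W$, and let $A$ be the substructure consisting of $N$ and the values of the variables. Every $\psi_i$ that is true under this assignment was added at stage $i$. So the Tarski--Vaught test gives $A\preceq_K W^*$, and in particular $A\models\Gamma$. For the same reason,
\begin{equation}\label{eq:noties}
\text{no tie holds in $A$ with all its variables taking values outside $N$.}
\end{equation}

\medskip\noindent\textbf{Step 4: the $\sigma$-reduct of $A$ is as required.}
All finite subsets of $D$ are in $\cS$, so $h$ is $L$-elementary on $D$ as a map from $A$. Let $t\in\cS$. By Lemma~\ref{lem:sharp} and the total relations of $M^+$, the set $\Gamma$ determines the $\sharp$-formulas true of $t$. Hence $t$ satisfies the same $\sharp$-formulas in $A$ as $h(t)$ does in $M$, and so the same as $t$ does in $N$.

We show by induction that $N$ and $A$ agree on every $\sharp$-formula with parameters in $N$. The elements of a fact of $N$ form a member of $\cS$. By \eqref{eq:noties}, so do the elements of a fact of $A$ that lies within $N$. This settles the atomic case, and the Boolean cases are clear. A block that is true in $N$ is true in $A$ by the induction hypothesis. Conversely, let a block be witnessed in $A$. If the boundary of a piece contained a gap, the facts giving the adjacencies in (P1) would form a tie that violates \eqref{eq:noties}. So every boundary is in $\cS$, and the sub-blocks given by the pieces hold in $N$. The remaining conjuncts hold in $N$ by the induction hypothesis, and (P2) completes the proof.
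\end{proof}

\begin{prop}\label{prop:upper}
If $L$ is regular and weakly decidable, then $L\subseteq\GN_{k(L)}$.
\end{prop}
\begin{proof}
Let $k$ be as in Proposition~\ref{prop:ext}. By Lemmas~\ref{lem:limit} and~\ref{lem:chain}, every $L$-formula is equivalent to a $\sharp$-formula. By Lemma~\ref{lem:sharp}, all sentences of $L$ are then in $\GN_k$. For $\varphi(\bar x)\in L$ with $\bar x$ nonempty, take fresh symbols $G,P_i$, and consider the entailment
\[
G(\bar x)\land\varphi(\bar x)\ \models\ \bigvee_i\lnot P_i(x_i)\ \lor\ \exists\bar y\Big(\bigwedge_iP_i(y_i)\land\varphi(\bar y)\Big).
\]
Both sides are in $\GN_k$, so Theorem~\ref{thm:cip} gives an interpolant in $\GN_k$. Taking $G$ total shows that $\varphi$ entails the interpolant, and taking $P_i=\{x_i\}$ shows the converse. Hence $L\subseteq\GN_k$. Apply this first with $k=2$, which gives $L\subseteq\CGNFO$, and then with $k=k(L)$.
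\end{proof}

This completes the proof of Theorem~\ref{thm:max}.

\section{Repairing Interpolation for Decidable Extensions of GNFO}\label{sec:repair}

We can now say exactly where interpolation occurs.

\begin{thm}\label{thm:repair}
Let $L$ be regular and weakly decidable. Then $\GN_{k(L)}$ is the least fragment with CIP that contains $L$. Consequently, the weakly decidable regular fragments with CIP are exactly
\[
\GN_2\supsetneq\GN_3\supsetneq\GN_4\supsetneq\cdots\supsetneq\GN_\infty .
\]
\end{thm}

What remains to be shown is a lower bound. We state it in a form that also serves the next section.

\begin{prop}\label{prop:lower}
Let $L$ be admissible, and suppose that every finite structure satisfies the same $L$-sentences as its doubles. Then every fragment with CIP that contains $L$ contains $\GN_{k(L)}$.
\end{prop}
\begin{proof}
We may assume that $k=k(L)$ is finite. Put $n=k+1$. By compactness, some $\chi\in\Th_L(\Delta_n)$ entails $\rho_n$. Call an $n$-partite structure \emph{complete} if $H$ is the product of its $n$ parts. Doubling over all elements but one enlarges one part by one element, so $\chi$ holds in all finite complete structures. Every complete structure agrees with a finite one up to any given quantifier rank. Hence $\chi$ holds in all complete structures.

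Let $\varphi\in\GN_k$ have signature $\tau$, and let $G$ and $m$ be as in \eqref{eq:G}. For nonempty $J\subseteq\{1,\dots,m\}$, write $G_J$ for the projection of $G$ to the coordinates in $J$. Let $\alpha(G)\in L$ be the conjunction of the following sentences.
\begin{itemize}
\item For $|J|\le k$, the GNFO-sentence saying that $G_J$ contains every $|J|$-tuple that is guarded in $\tau$.
\item For $|J|>k$, the sentence $\chi^{I}$, where $I$ is defined from a fixed partition of $J$ into nonempty sets $J_1,\dots,J_n$. Its $i$-th sort has domain $G_{J_i}$. The relation $H$ is defined by $G_J$ on the sorts $(1,\dots,n)$, and is empty elsewhere.
\end{itemize}
If $G$ is total, each of these interpretations produces a complete structure, so $\alpha(G)$ holds.

Conversely, suppose that $\alpha(G)$ holds and that the $m$-tuple $\bar a$ is $k$-guarded in $\tau$. We show that $\bar a_J\in G_J$ by induction on $|J|$. For $|J|\le k$ this is the first item. For $|J|>k$, the induction hypothesis for the sets $J\setminus J_i$ is the premise of $\rho_n$ at the elements $\bar a_{J_1},\dots,\bar a_{J_n}$, and the conclusion of $\rho_n$ is $\bar a_J\in G_J$. In particular, $\bar a\in G$.

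By \eqref{eq:G}, $\alpha(G)$ entails $\varphi_G\leftrightarrow\varphi$. So, for a second fresh symbol $G'$,
\[
\alpha(G)\land\varphi_G\ \models\ \lnot\alpha(G')\lor\varphi_{G'}
\]
is an entailment between $L$-formulas. Taking $G$ and $G'$ total shows that every interpolant is equivalent to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
The fragment $\GN_{k(L)}$ has CIP by Theorem~\ref{thm:cip}, contains $L$ by Proposition~\ref{prop:upper}, and is least by Propositions~\ref{prop:double} and~\ref{prop:lower}. Each $\GN_k$ is regular and has FMP, so the second statement follows once we know that the inclusions are strict. The premise of $\rho_n$ entails that $x_1,\dots,x_n$ is $(n-1)$-guarded, so $\rho_n\in\GN_{n-1}$ for $n\ge3$. Let $X$ be the hollow structure whose tuples arise from $(a_1,\dots,a_n)$ by replacing one entry by a fresh element. By Lemma~\ref{lem:glue}, the projection $X=\Delta_n[X]\to\Delta_n$ is an $n$-cover. Since $\rho_n$ holds in $\Delta_n$ and fails in $X$, it is not in $\GN_n$.
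\end{proof}

\section{Extensions of GFO with CIP and the Finite Model Property}\label{sec:weak}

The guarded logics of \cite{CC} need not be closed under unguarded quantification. In this section we drop that assumption and weaken the Tarski--Vaught test to the Tarski union property. In exchange, we assume FMP in place of weak decidability.

\begin{thm}\label{thm:weak}
Let $L$ be an admissible fragment with CIP, FMP and the Tarski union property, and let $k=k(L)$. Then $\GN_k\subseteq L$. Conversely, every sentence of $L$, and every formula of $L$ that is satisfied only by guarded tuples, belongs to $\GN_k$.
\end{thm}

This time it is interpolation that gives invariance under doubling.

\begin{lem}\label{lem:findouble}
If $L$ is admissible and has CIP and FMP, then two disjoint pairs form a model of $\Th_L(\Delta_2)$. Hence $W\preceq_L W\oplus_C W$ for every finite $W$.
\end{lem}
\begin{proof}
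Suppose that some $L$-sentence over the empty signature is neither valid nor unsatisfiable. Then it, or its negation, holds in a set of some finite size $m$ and fails in all larger sets. Interpreting it in a unary predicate $P$ together with $m-1$ new elements, we see that $L$ expresses $|P|=1$. The only interpolant of
\[
|P|=1\land\forall y(R(x,y)\to P(y))\ \models\ \lnot\exists yz(R(x,y)\land R(x,z)\land Q(y)\land\lnot Q(z))
\]
says that $x$ has at most one $R$-successor. So $L$ can say that every element has at most one successor and at least one predecessor, and that some element has no successor. This contradicts FMP.

On sets without relations, $\varphi(x)$ is equivalent to $\exists x\,\varphi(x)$. So all nonempty sets satisfy the same $L$-sentences, and a point is $L$-elementary in each of them. An interpretation turns a set of size $j$ into $j$ disjoint pairs, which gives the first statement. The second follows by Lemma~\ref{lem:glue}(3).
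\end{proof}

The next lemma lets us work with finite structures. Describing homomorphic images by means of types, as we do in its proof, is also the approach of \cite{BFKR}.

\begin{lem}\label{lem:hom}
Let $L$ be admissible with FMP, and let $\delta\in\GN_k$ and $\theta\in L$ be sentences over $\tau$. If a model $N$ of $\delta$ has a homomorphism $h$ to a model $M$ of $\theta$, then a finite model of $\delta$ has a homomorphism to a finite model of $\theta$.
\end{lem}
\begin{proof}
Apply Fact~\ref{fact:nf} to $\delta_G$, and expand $N$ to a model $N^+$ of $\eta\land\lnot q$ in which $G$ is total. Let $w$ bound all arities and the numbers of variables in $\eta$ and $q$. The \emph{label} of a nonempty tuple of at most $w$ distinct elements of $N^+$ records which CQs with at most $w$ variables hold of it and of its subtuples. There are finitely many labels. Expand $M$ by relations $P_\lambda=\{h(\bar c):\bar c\text{ has label }\lambda\}$. The following statements are true in this expansion and expressible in GNFO.
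\begin{enumerate}
\item[(a)] Some $P_\lambda$ is nonempty, and every tuple in any $P_\lambda$ satisfies the $\tau$-atoms recorded in $\lambda$.
\item[(b)] Let $\bar b\in P_\lambda$, and let the premise of a $\forall\exists$-conjunct of $\eta$ hold, according to $\lambda$, at some positions. Then some tuple in some $P_{\lambda'}$ begins with the entries of $\bar b$ at those positions, where $\lambda'$ agrees with $\lambda$ on the shared positions and contains the required witnesses.
\end{enumerate}
Let $M_0$ be a finite model of $\theta$, (a) and (b). Starting from a tuple given by (a) and applying (b) repeatedly, build a tree of labeled tuples of distinct elements, each assigned to a tuple of $M_0$. A child shares with its parent the positions in (b), and is otherwise fresh. Let $N'$ have the facts recorded in the labels. Then $N'\models\eta$, and the $\tau$-reduct of $N'$ maps homomorphically to $M_0$.

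Suppose that a CQ with at most $w$ variables is matched within a finite subtree, with its free variables in some node of that subtree. Then it is recorded in the label of that node. This follows by induction on the size of the subtree. The parts of the query matched beyond each neighbor are recorded in that neighbor's label, and hence at the shared positions. They can be combined because the label of the node is that of an actual tuple of $N^+$. In particular, $N'\models\lnot q$. Every clique of $N'$ lies within a node, where $G$ is total, so $N'\models\delta$ by \eqref{eq:G}.

Finally, with one unary predicate for each element of $M_0$, a GNFO-sentence can describe a homomorphism to $M_0$. The lemma now follows from FMP for $\GN_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We have $\GN_k\subseteq L$ by Lemma~\ref{lem:findouble} and Proposition~\ref{prop:lower}. For the converse, by Lemmas~\ref{lem:sharp} and~\ref{lem:chain}, it suffices to prove the $k$-extension property. Let $M,N,D,h$ be as in Definition~\ref{def:ext}. Let $\bar a\subseteq D$ and $\bar b\subseteq N$, let $\beta$ be a Boolean combination of $L$-formulas with $M\models\beta(h\bar a)$, and let $\gamma$ be a $\sharp$-formula with $N\models\gamma(\bar a,\bar b)$. By compactness, it is enough to show that $\beta(\bar x)\land\gamma(\bar x,\bar y)$ is satisfiable.

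\medskip\noindent\textbf{Step 1: reduction to finite structures.}
Let $\Psi$ be a finite set of $\sharp$-formulas that contains $\gamma$, the formula $x=y$, and an atom in distinct variables for each symbol of $\sigma$. We take it closed under sub-blocks, single negations, and the constituents of blocks and of Boolean combinations. With fresh symbols $G,P,R_\psi$, and with dummy variables where a tuple would be empty, put
\begin{align*}
\delta&:=\exists\bar x\bar y\Big(G(\bar x,\bar y)\land P(\bar x)\land\gamma\land\bigwedge_{\psi\in\Psi}\forall\bar z\big(\text{``$\bar z$ is $k$-guarded over $\bar x$''}\land\psi(\bar z)\to R_\psi(\bar z)\big)\Big),\\
\theta&:=\forall\bar x(P(\bar x)\to\beta)\land\bigwedge_{\psi\in\Psi}\forall\bar z(R_\psi(\bar z)\to\psi(\bar z)).
\end{align*}
The quoted condition refers to $\sigma$. It is positive existential, and together with $G(\bar x,\bar y)$ it entails $\gd^k_{\sigma\cup\{G\}}(\bar z)$. By Lemma~\ref{lem:sharp}, it follows that $\delta\in\GN_k$ and $\theta\in L$. Expand $N$ minimally so that $\bar a\bar b$ witnesses $\delta$, and expand $M$ by the $h$-images of the new relations. Then Lemma~\ref{lem:hom} applies.

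We obtain a finite $\sigma$-structure $N_0$ with tuples, again called $\bar a,\bar b$, that satisfy $\gamma$. From now on, $\cS$ and gaps refer to $N_0$ and $D=\bar a$. Call a map $g\colon N_0\to W$ \emph{good} if $W$ is a finite $\sigma$-structure, $W\models\beta(g\bar a)$, and $g$ preserves the formulas of $\Psi$ on every member of $\cS$. The homomorphism given by Lemma~\ref{lem:hom} is good.

\medskip\noindent\textbf{Step 2: splitting all gaps repeatedly.}
By Lemmas~\ref{lem:glue} and~\ref{lem:findouble}, separating an element keeps a map good. So there is a good injection, which we treat as an inclusion of the set $N_0$ in a structure $W_0$. List the gaps periodically as $s_0,s_1,\dots$. (If there are none, then $N_0\in\cS$, and $W_0$ already satisfies $\beta\land\gamma$.) Obtain $W_{j+1}=W_j[X]$ by splitting $s_j$ within $V=N_0$. Here $X$ is a finite hollow structure for which the copies preserve $\beta$. Such an $X$ exists by Lemma~\ref{lem:glue}(3) and FMP, because $\Th_L(\Delta_{|s_j|})$ has a hollow model, and hollowness can be asserted in GNFO with a fresh guard. Every member of $\cS$ lies in a single copy, so $N_0\subseteq W_{j+1}$ is again good.

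\medskip\noindent\textbf{Claim:} For each $\psi\in\Psi$ and all large $j$, the structures $W_j$ and $N_0$ agree on $\psi$ at all tuples from $N_0$.

\medskip\noindent\emph{Proof of claim:}
We use induction on $\psi$. Facts are preserved by the projections, and no fact of $W_{j+1}$ contains $s_j$. So for large $j$, the elements of any fact of $W_j$ within $N_0$ form a member of $\cS$. Together with goodness, this gives the atomic case. The Boolean cases are clear, and a block that is true in $N_0$ is true in $W_j$ for large $j$.

Let $\psi$ be a block whose conjuncts satisfy the claim from $j_0$ on. We first show that, for $i\ge j_0$, an assignment witnessing $\psi$ in $W_{i+1}$ projects to one in $W_i$. A conjunct with all its values in $N_0$ is preserved by the induction hypothesis. The values of any other conjunct are $k$-guarded over $N_0$, so they lie in a single copy, and the conjunct is preserved by Lemma~\ref{lem:glue}(1) and (2).

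Now take a witnessing assignment in $W_j$ and project it down to $W_{j_0}$. The set $Y$ of variables with values outside $N_0$ can only shrink along the way. If $j$ is large enough, depending only on $j_0$, $\psi$ and the number of gaps, then $Y$ is constant over an interval of stages in which every gap is split. The pieces and their boundaries are constant over this interval as well. Suppose that a boundary contains a gap, and choose $i$ in the interval such that this gap is $s_i$. In $W_{i+1}$, the values of the piece are private, because their projections lie outside $N_0$. By (P1), they lie in one copy together with the boundary. But no copy contains $s_i$. Hence all boundaries are in $\cS$. By goodness, the induction hypothesis and (P2), $\psi$ holds in $N_0$. This proves the claim.

\medskip
For large $j$, we thus have $W_j\models\beta(\bar a)\land\gamma(\bar a,\bar b)$, as required.
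\end{proof}

\section{Discussion}\label{sec:discussion}

Ten Cate and Comer showed that a guarded logic must be at least as expressive as GNFO in order to have interpolation. Theorem~\ref{thm:max} bounds the decidable logics from the other side, and Theorem~\ref{thm:repair} describes everything with interpolation in between. Decidable fragments that are not contained in CGNFO, such as the two-variable and fluted fragments, are not closed under the connectives of GNFO. Theorem~\ref{thm:max} shows that no regular fragment containing one of them is decidable.

The two theorems use closure under interpretations to different degrees. The inclusion $L\subseteq\CGNFO$ needs only the interpretations that add finitely many new elements, which appear at the end of the proof of Proposition~\ref{prop:double}. The exact list needs interpretations of dimension greater than one. To see this, take $S\subseteq\{3,4,\dots\}$. Define the $S$-guarded sets inductively as the guarded sets, together with every set whose size is in $S$ and whose proper subsets are all $S$-guarded. Let $\GN_S$ allow negation on $S$-guarded tuples. The proofs of Lemma~\ref{lem:cover} and Theorem~\ref{thm:cip} apply with ``$S$-guarded'' in place of ``$k$-guarded'': in the claim, every $\tau_i$-guarded subset of $B$ is $S$-guarded in the $\sigma$-reduct of $B$, and hence so is $t$. The example in the proof of Theorem~\ref{thm:repair} shows that, for $n\ge3$, we have $\rho_n\in\GN_S$ exactly when $n\in S$. So continuum many fragments with CIP lie between GNFO and CGNFO, and they meet all the conditions for regularity except closure under interpretations of higher dimension.

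Three questions remain open. We do not know whether FMP can be replaced by weak decidability in Theorem~\ref{thm:weak}, or whether the Tarski union property can be omitted there. Our methods also rely throughout on guarded negation and on relations of unbounded arity. It would be interesting to have a similar classification for extensions of modal logic or of the unary negation fragment, where counting is a second source of decidable logics.

\end{document}
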